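\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title{Superbridge index and stick number beyond the bridge bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find lower bounds for the superbridge index $sb(K)$ and the stick number $s(K)$ of a knot that exceed those given by its bridge number $b(K)$. Specifically, we assign an index in $\Z/4$ to a pair of colorings of $K$ by reflections of $\R^r$, and we show that $s(K)\geq 2r+3$ if the index is odd, while $sb(K)\geq r+2$ and $s(K)\geq 2r+4$ if it is $2$. We use these bounds to determine the superbridge index of 41 ten-crossing knots and the stick number of twelve of them. Lastly, we prove that the sum of the figure eight knot and $n$ trefoils has stick number $2n+7$, which settles a problem of Adams et al., and that a second figure eight summand raises this to $2n+10$.
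\end{abstract}

\maketitle

\section{Introduction}

In \cite{kuiper}, Nicolaas Kuiper defines the superbridge index $sb(K)$ of a knot $K$, computes it for torus knots, and proves that $sb(K)>b(K)$ when $K$ is nontrivial. A height function on a polygon has at most one extremum per vertex, so the stick number $s(K)$, the least number of edges in a polygon representing $K$, satisfies
\begin{equation}\label{basic}
s(K)\ \geq\ 2\,sb(K)\ \geq\ 2\,b(K)+2;
\end{equation}
see \cite{jin}. These inequalities give the stick numbers of certain torus knots and their sums \cite{abgw,jin} and of some 4-bridge knots \cite{bems,crss}. The other lower bounds used in the tables come from case analyses. Calvo classifies the knots with at most eight sticks \cite{calvo}, and Jeon and Jin reduce the knots with $sb(K)=3$ to a short list \cite{jj}.

Neither analysis improves on (\ref{basic}) for the superbridge index of a knot with three or more bridges, or for a stick number above nine. Computer searches have produced good upper bounds \cite{crss,es,shon1,shon2}, but for want of matching lower bounds, the torus knot $10_{124}$ is to our knowledge the only ten-crossing knot for which either invariant has been determined. The same problem arises for composite knots. In \cite{spiral}, Adams, George, Hudson, Morrison, Starkston, Taylor and Turanova note that the sum of the figure eight knot and $n$ trefoils can be built from $2n+7$ sticks, one more than (\ref{basic}) requires. They show that this is optimal if the projective superbridge index $psb(K)$ of these knots exceeds $b(K)$, and they leave the matter open for $n\geq 2$.

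In this paper we improve (\ref{basic}) for knots of every bridge number. We color a diagram of $K$ by unit vectors spanning $\R^r$, and to two such colorings we assign an index $\nu\in\Z/4$. The set $\N_r(K)\subset\Z/4$ of all these indices is a knot invariant, and we prove

\begin{thm}\label{main}
Let $K$ be a knot and $r\geq2$.
\be
\item[(a)] If $\N_r(K)$ contains an odd class, then $psb(K)\geq r+1$ and $s(K)\geq 2r+3$.
\item[(b)] If $\N_r(K)$ contains $2$, then $sb(K)\geq r+2$ and $s(K)\geq 2r+4$.
\ee
\end{thm}

The index is easy to compute for knots built from rational tangles. A nontrivial 2-bridge knot is the denominator closure of one rational tangle, with fraction $\beta/\alpha$ and $\alpha\geq3$ odd. A Montesinos knot is the numerator closure of a sum of three or more rational tangles, each with denominator at least $2$. By the \emph{fractions} of a connected sum of such knots we mean the fractions of all these tangles, taken modulo $1$.

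\begin{thm}\label{mont}
Let $K$ be a connected sum of one or more 2-bridge and Montesinos knots.
\be
\item[(a)] If one of its fractions is $\pm 2/5$, then $psb(K)>b(K)$ and $s(K)\geq 2\,b(K)+3$.
\item[(b)] If two of its fractions are $\pm2/5$, or if one of them is not among $1/2$, $\pm1/3$, $\pm2/5$, then $sb(K)\geq b(K)+2$ and $s(K)\geq 2\,b(K)+4$.
\ee
\end{thm}

Together with known upper bounds, this shows that the knots $10_{46},\dots,10_{66}$ and $10_{125},\dots,10_{144}$ have superbridge index $5$, and that at least twelve of them have stick number $10$ (Corollary \ref{ten}). The bounds are also attained by infinite families:

\begin{thm}\label{sticks}
Let $T_n$ be a connected sum of $n\geq0$ trefoils, each of either handedness. Then
\[ s(4_1\# T_n)=2n+7\qquad\text{and}\qquad s(4_1\#4_1\# T_n)=2n+10.\]
\end{thm}

To prove Theorem \ref{main}, we follow the colors of the minima of a polygon as a height function $h$ rotates to $-h$. Several of the ingredients have precedents. Colorings by unit vectors appear in \cite{af}, and reflection quotients are used to bound bridge number in \cite{bz,bbk}. Determinants of generating systems are used in \cite{lm} to distinguish Heegaard splittings. The index $\nu$ is modeled on relative gradings in Lagrangian Floer theory, such as the $\Z/4$ grading in \cite{hhk}, and our formula for it resembles the lattice point count of Casson and Gordon \cite{cg}. The torsion of Section \ref{rot} is an elementary relative of the $K_2$ invariant of Hatcher and Wagoner \cite{hw}.

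\section{Preliminaries}

For a unit vector $v\in\R^3$, let $h_v(x)=x\cdot v$. If $k$ is a smooth or polygonal embedding of $K$, let $m_k(v)$ be the number of local minima of $h_v|_k$, where an arc on which $h_v$ is constant counts as a single point. Minima and maxima alternate, so $m_k(-v)=m_k(v)$. With $E$ ranging over the great circles of $S^2$, we have
\begin{gather*}
b(K)=\min_k\min_v m_k(v),\qquad sb(K)=\min_k\max_v m_k(v),\\
psb(K)=\min_{k,E}\,\max_{v\in E} m_k(v).
\end{gather*}
We call a polygon \emph{generic} if any three of its edge vectors are linearly independent.

\begin{lemma}\label{generic}
For any embedding $k$ of a nontrivial knot, there is a generic polygon $P$ isotopic to $k$ with $m_P(v)\leq m_k(v)$ for all $v$.
\end{lemma}

\begin{proof}
Passing to an inscribed polygon does not increase any $m_k(v)$, so we may assume that $k$ is a polygon, with vertices $x_i$. Replacing one vertex $x_i$ by $(1-t)x_i+tx_{i+1}$ gives an inscribed polygon, which is isotopic to $k$ for small $t>0$.

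Fix three edges, and choose four vertices that are not coplanar. Using moves with $t=1$, we can make every vertex coincide with one of these four, and then shift the four nonzero edges so that they include our three. The determinant of the three edges is then nonzero. It is a polynomial in the parameters of these moves, so it is also nonzero for some arbitrarily small positive parameters. Treating the triples of edges in turn gives $P$.
\end{proof}

Let $W$ be a real vector space with a symmetric bilinear form, which may be indefinite or degenerate. We call $u$ a \emph{unit vector} if $\ip uu=1$. In that case $S_u(w)=2\ip wu u-w$ is an isometric involution, and $-S_u$ is a reflection.

\begin{defn}
A \textbf{coloring} of a knot or tangle diagram assigns a unit vector to each arc so that at each crossing, with under-colors $u,u'$ and over-color $w$, we have $u'=S_w(u)$. That is,
\[ u+u'=2a\,w,\qquad\text{where } a=\ip uw=\ip{u'}w.\]
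We call $a$ the \textbf{weight} of the crossing. The coloring has \textbf{rank} $r$ if the colors span $W$ and $\dim W=r$. A \textbf{solution} of a colored diagram assigns a real number to each arc so that the corresponding equation $x+x'=2a\,y$ holds at each crossing.
\end{defn}

Colorings are homomorphisms from the knot quandle \cite{joyce}, so they are carried along bijectively by Reidemeister moves. The same holds for solutions, which are the lifts of a coloring to $W\oplus\R$, where $\R$ is null. Moreover, a coloring assigns a color to every homotopy class of paths from the knot to $\infty$ in the knot complement: we start with the color of the initial arc and apply $S_w$ whenever the path passes under an arc colored $w$.

We refer to the original colors as \emph{front colors}. The colors of the paths that run to $\infty$ behind the diagram are the \emph{back colors}. If a line meets the diagram in points with front colors $u_1,u_2,\dots$ from left to right, then the back colors of these points are
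\begin{equation}\label{back}
u_j^*=S_{u_1}\cdots S_{u_{j-1}}(u_j).
\end{equation}
Back colors satisfy the coloring rule with over and under exchanged, and with the same weights.

Now let $P$ be a polygon with a coloring in $W=\R^r$, and let $x$ be a minimum of $h_v|_P$. A \emph{tail} of $x$ is a polygonal path from a point of $x$ to $\infty$ that otherwise lies strictly below $x$, misses $P$, and ends in a descending ray. If we choose a tail for each of the $m$ minima, their colors are the columns of an $r\times m$ matrix, which we call a \emph{frame}. We say that an $m\times m$ matrix is \emph{height-triangular} if its diagonal entries are $\pm1$ and its $(i,j)$ entry, for $i\neq j$, vanishes unless the $i$th minimum is strictly lower than the $j$th.

\begin{lemma}\label{tails}
A frame of a rank $r$ coloring has rank $r$; in particular, $m_P(v)\geq r$. A change of tails multiplies the frame on the right by a height-triangular matrix whose diagonal is determined by the tails, independently of the coloring.
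\end{lemma}

\begin{proof}
By induction on height, the group of the complement of $P$ in the open half-space below any level is generated by the meridians of the tails of the minima in that half-space. Likewise the tails generate the knot quandle, which proves the first claim.

Two tails of $x$, joined by a path just below $x$, form a loop $g$, which is a word in the meridians of strictly lower minima. Each $S_u$ sends $w$ to $-w$ plus a multiple of $u$. Thus the color of one tail is $(-1)^{lk(g,P)}$ times the color of the other, plus a combination of the colors of lower minima.
\end{proof}

\section{Bridge diagrams and the index of two colorings}

A \emph{bridge diagram} is a knot diagram together with a horizontal line that meets it in $2n$ points and cuts it into a lower half $D_-$ with no maxima and an upper half $D_+$ with no minima. A coloring of either half is freely determined by the colors of its $n$ extrema. All inner products of colors are polynomials in the Gram matrix of these $n$ vectors, and this matrix ranges over the convex set $\mathcal G$ of symmetric matrices with unit diagonal.

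Given a coloring of $D_\pm$, let $u_1,\dots,u_{2n}$ be the front colors along the line. Define a skew form on $\R^{2n}$ by
\[ \omega(e_i,e_j)=\ip{u_i}{u_j}\qquad\text{for } i<j.\]
The values of a solution of $D_\pm$ along the line define a linear functional on $\R^{2n}$, and we let $\La_\pm$ be the common kernel of these functionals. Both $\omega$ and $\La_\pm$ depend only on the point of $\mathcal G$. We also define $Q:\R^{2n}\to W$ and $I:W^*\to\R^{2n}$ by
\[ Q(e_j)=u_j,\qquad I(\xi)=\sum_j(-1)^{j-1}\xi(u_j^*)\,e_j.\]
Every $\xi\in W^*$ gives a solution, so $\La_\pm\subset\ker Q$.

\begin{lemma}\label{symp}
The form $\omega$ is symplectic, $\La_\pm$ is Lagrangian, and $\omega(I\xi,y)=\xi(Qy)$ for all $\xi$ and $y$.
\end{lemma}

\begin{proof}
Suppose first that the half consists of $n$ unnested arcs without crossings, so that $u_{2i-1}=u_{2i}$. Then $\La_\pm$ is spanned by the vectors $e_{2i-1}-e_{2i}$. The pairing $\omega(e_{2i-1}-e_{2i},e_j)$ is $1$ for $j=2i-1,2i$ and $0$ otherwise, which gives the first two claims.

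Up to isotopy, any half is obtained from this one by adding crossings next to the line. A crossing of weight $a$ replaces $(u_i,u_{i+1})$ by $(u_{i+1},2au_{i+1}-u_i)$, or does the inverse. The new $\omega$ and $\La_\pm$ are the old ones written in the basis with
\begin{equation}\label{hur}
e_i'=e_{i+1},\qquad e_{i+1}'=2a\,e_{i+1}-e_i,
\end{equation}
so the first two claims hold in general. The same induction shows that $s_1\cdots s_{2n}=1$, where $s_j=-S_{u_j}$.

Let $t_j=s_1\cdots s_{j-1}u_j=(-1)^{j-1}u_j^*$. Since $2\ip{u_j}w t_j=s_1\cdots s_{j-1}w-s_1\cdots s_jw$, we have
\[ 2\sum_{j<l}\ip{u_j}{u_l}t_j=u_l-t_l,\qquad 2\sum_{j>l}\ip{u_j}{u_l}t_j=-t_l-u_l.\]
Subtracting gives the last claim for $y=e_l$.
\end{proof}

For $N\geq2$, each component of $GL_N(\R)$ has $H_1(\,\cdot\,;\Z/2)=\Z/2$. We write $[g]\in\Z/2$ for the class of a loop $g_t$; it is additive under products and block sums.

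Let $(\omega_t,\La_t)$ be a loop of symplectic forms on $\R^{2n}$ with Lagrangian subspaces. Choose a loop $g_t$ of symplectic bases for $\omega_t$, and let $d$ be the Maslov index of $\La_t$ in these bases. We set
\[ \mu(\omega_t,\La_t)=d+2[g]\in\Z/4.\]
Changing $g_t$ by a generator of $\pi_1(Sp_{2n})$ changes $d$ by $\pm2$ and $[g]$ by $1$, so $\mu$ is well defined. It is a homotopy invariant, it is additive under concatenation and direct sum, and it is unaffected by a null-homotopic loop of basis changes. It is even exactly when the bundle $\La_t$ is orientable.

Two Lagrangians $\La,\La'$ for one form are joined by a \emph{short path}. To construct it, choose a compatible complex structure $J$ on $(\La+\La')/(\La\cap\La')$ that takes the image of $\La$ to that of $\La'$, and rotate by $e^{\theta J}$ for $0\leq\theta\leq\pi/2$. The choices of $J$ form a contractible set, so short paths can be chosen continuously in any family in which $\dim(\La\cap\La')$ is constant.

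\begin{defn}
Let $\rho,\rho'$ be colorings of a bridge diagram. Join their restrictions to $D_-$ by a path in $\mathcal G$, and do the same for $D_+$. Form the loop that follows $(\omega,\La_-)$ from $\rho$ to $\rho'$, takes the short path from $\La_-$ to $\La_+$ at $\rho'$, follows $(\omega,\La_+)$ back to $\rho$, and retraces the short path from $\La_-$ to $\La_+$ at $\rho$. The \textbf{index} $\nu(\rho,\rho')$ is the value of $\mu$ on this loop.
\end{defn}

As $\mathcal G$ is convex, the index does not depend on the paths, and
\begin{equation}\label{cocycle}
\nu(\rho,\rho')+\nu(\rho',\rho'')=\nu(\rho,\rho'').
\end{equation}

\begin{lemma}\label{invt}
The set $\N_r(K)$ of indices of pairs of rank $r$ colorings is the same for all bridge diagrams of $K$.
\end{lemma}

\begin{proof}
By Birman's theorem on the stable equivalence of plats \cite{birman}, any two bridge diagrams of $K$ are related by three kinds of moves and their inverses: an isotopy of one half fixing its endpoints, the passage of a crossing through the line, and the insertion of a zigzag across the line. We check that each preserves the index.

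An isotopy carries a path of colorings of the half to another such path, with the same $\omega$ and $\La_\pm$. The second move changes basis by (\ref{hur}), where $a$ varies continuously around the loop. This loop of matrices is null-homotopic.

The third move replaces $u_j$ by three equal colors $u_j,u_{j+1},u_{j+2}$. The vectors $e_j-e_{j+1}$ and $e_{j+1}-e_{j+2}$ pair to $1$, and one lies in $\La_-$ while the other lies in $\La_+$. The $\omega$-complement of their span has as a basis $e_j-e_{j+1}+e_{j+2}$ and the remaining $e_i$, and in this basis it carries the old form and Lagrangians. So the move adds a constant plane with two constant lines, which contributes nothing to $\mu$.
\end{proof}

\section{Frames at the minima of a polygon}\label{frames}

In this section and the next, $P$ is a generic polygon, $m=m_P$, and $\rho,\rho'$ are colorings of rank $r\geq2$. We identify both of their vector spaces with $\R^r$, although the two forms may differ. Let
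\[ \Omega=\{v\in S^2: m(v)=r\}.\]
For $v\in\Omega$, choose tails, let $R,R'$ be the resulting frames of $\rho,\rho'$, and let $\eps(v)$ be the sign of $\det R\cdot\det R'$. By Lemma \ref{tails}, it is independent of the tails.

If $v$ is close to $w$, then each minimum of $h_w$ contains a minimum of $h_v$, and a tail for $h_w$ that starts there is also a tail for $h_v$. Hence a frame for $w$ is part of a frame for $v$. In particular, $\eps$ is locally constant on $\Omega$.

The curve in the next proof is the binormal indicatrix of $P$; compare \cite{dual}.

\begin{lemma}\label{conn}
If $m\leq r+1$ everywhere, then $\Omega$ has nonempty interior and its image in $\R P^2$ is connected.
\end{lemma}

\begin{proof}
Let $f_i$ be the edge vectors of $P$, and let $\Gamma_i\subset\R P^2$ be the set of $\pm v$ with $v\cdot f_i=0$ and $(v\cdot f_{i-1})(v\cdot f_{i+1})\geq0$. This is a segment from $f_{i-1}\times f_i$ to $f_i\times f_{i+1}$, so the segments form a closed curve $\Gamma$. The function $m$ is locally constant off $\Gamma$, it changes by one across each $\Gamma_i$, and on $\Gamma$ it takes the least nearby value.

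Consecutive segments lie on distinct lines, so they meet only at their common endpoint. If two other segments met, they would cross at interior points by genericity, and $m$ would take three values nearby. Thus $\Gamma$ is simple, and its complement has at most two components. Since $m$ takes both of the values $r$ and $r+1$ there, the image of $\Omega$ is the closure of one component.
\end{proof}

For the rest of this section, suppose that
\begin{equation}\label{hyp}
m\leq r+1\text{ on }S^2\qquad\text{and}\qquad \eps=1\text{ on }\Omega.
\end{equation}
Let $V_m$ be the space of $r\times m$ matrices of rank $r$. Then $V_r=GL_r(\R)$. If $R\in V_{r+1}$, appending the cross product of its rows gives a matrix $\hat R\in GL^+_{r+1}(\R)$, and $R\mapsto\hat R$ is a homotopy equivalence. In either case a loop $R_t$ has a class $[R]\in\Z/2$, and appending a column to a loop in $V_r$ preserves this class.

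\begin{defn}
For $v\in S^2$, choose tails for $h_v$. We let $\F(v)$ be the set of paths in $V_{m(v)}$ from the frame of $\rho$ to the frame of $\rho'$, where two paths are identified if the loop they form has class zero.
\end{defn}

By (\ref{hyp}), $\F(v)$ has exactly two elements. A change of tails multiplies the two frames by height-triangular matrices $U_0,U_1$ with the diagonal given by Lemma \ref{tails}. We identify the class of $R_t$ with that of $R_t\,((1-t)U_0+tU_1)$. The possible $U_0$ and $U_1$ form convex sets, so this identification does not depend on them, and it is compatible with successive changes of tails.

\begin{lemma}\label{section}
The sets $\F(v)$ form a trivial double cover of $S^2$.
\end{lemma}

\begin{proof}
For $v$ near $w$, define $\F(w)\to\F(v)$ by keeping the same tails and, if $m(v)>m(w)$, appending any path of columns for the new minimum. This is a bijection, and it does not depend on the appended path. A change of tails for $w$ is also height-triangular for $v$, with the same signs, so the map does not depend on the tails either.

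One choice remains: if a minimum of $h_w$ contains two minima of $h_v$, either may be regarded as new. We can give these two minima parallel tails and use the same path of columns for both, so the two choices agree. By construction, the bijections are compatible with composition for $v'$ near $v$ near $w$. They are therefore local trivializations of a double cover, which is trivial because $S^2$ is simply connected.
\end{proof}

\section{Rotating the height function}\label{rot}

Suppose that $\Omega$ has nonempty interior. Choose a great circle $E$ through this interior such that projection to the plane of $E$ gives a regular diagram $D$ of $P$, and such that no $v\in E$ is perpendicular to two edges. We call $v\in E$ \emph{regular} if it is perpendicular to no edge. Fix a regular $v_0\in E\cap\Omega$.

Orient $P$ and divide it into $N$ points and $N$ intervals, which we call \emph{0-cells} and \emph{1-cells}. We require that the vertices and overcrossing points be 0-cells, and that each undercrossing point lie inside its own 1-cell, neither end of which is a vertex or an overcrossing point. A rank $r$ coloring $\rho$ gives a sequence
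\[ \C(\rho):\qquad 0\longrightarrow\R^r\overset{\iota}{\longrightarrow}\R^{\text{1-cells}}\overset{M}{\longrightarrow}\R^{\text{0-cells}}\overset{\pi}{\longrightarrow}\R^r\longrightarrow0,\]
where the first $\R^r$ is the dual of the last. The map $\pi$ sends a 0-cell to its front color. If the 1-cell $c$ runs from $x$ to $x'$, then
\[ M(c)=\begin{cases} x'+x-2a\,y&\text{if $c$ passes under $y$ with weight $a$,}\\ x'-x&\text{otherwise.}\end{cases}\]
Finally, give the regions of $D$ checkerboard signs, with $+1$ on the unbounded region. Let $\sigma(c)$ be the sign to the left of the terminal end of $c$, let $u^*(c)$ be the back color of $c$, and set $\iota(\xi)=\sum_c\sigma(c)\,\xi(u^*(c))\,c$.

The coloring rule says that $\pi M=0$. The sign $\sigma$ reverses at each passage through a crossing, and the 1-cell passing under $y$ has the same sign as the 1-cell ending at $y$. Thus the rule for back colors says that $M\iota=0$.

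For regular $v$, match each 0-cell other than a minimum of $h_v$ with the 1-cell descending from it, using the incoming 1-cell at a maximum. The unmatched cells are \emph{critical}: they are the minima and the outgoing 1-cells at the maxima. Listing the matched cells first, write
\[ M=\begin{pmatrix}A&B\\ C&H\end{pmatrix}.\]
When the matched pairs are ordered by the heights of their 0-cells, $A$ is triangular, with diagonal entries $\pm1$ that do not depend on $\rho$. Taking $v=v_0$ shows that $M$ has rank at least $N-r$. Since the front colors and the back colors each span $\R^r$, the sequence $\C(\rho)$ is exact.

For any exact sequence $(\iota,M,\pi)$ of these dimensions, the matrix $\hat M=M+\pi^T\iota^T$ is invertible. The \emph{torsion} of a loop of exact sequences is $\tau=[\hat M]\in\Z/2$.

If the block $A$ of some matching is invertible, then block unipotent changes of basis split the sequence into $A$ and a \emph{reduced sequence}. The maps of the latter are the critical rows of $\iota$, the matrix $H-CA^{-1}B$, and the critical columns of $\pi$. Suppose that along a loop $A$ is triangular with nonzero diagonal, where the order of the matched pairs may differ on different parts of the loop. We can scale to zero the off-diagonal entries of $A$ and of the basis changes, so the loop and its reduction have the same torsion.

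\begin{defn}
Assume $(\ref{hyp})$, and let $v$ be regular. A path of exact sequences from $\C(\rho)$ to $\C(\rho')$ is \textbf{adapted} to $v$ if the block $A$ for $v$ stays triangular with nonzero diagonal. The critical columns of $\pi$ then give a path $R_t$ of frames for $v$, and the critical rows of $\iota$, transposed and with the signs $\sigma$ removed, give a path $R_t^*$ of frames for $-v$. The \textbf{type} of the path is the resulting element of $\F(v)\times\F(-v)$.
\end{defn}

Here the tails for $v$ run in front of the diagram, and the tails for $-v$ run behind it. Up to the constant signs $\sigma$, the matrix $\hat M$ of the reduced sequence is
\begin{equation}\label{red}
R^TR^*\quad\text{if }m(v)=r,\qquad \hat R^{\,T}\begin{pmatrix}1_r&0\\0&\gamma\end{pmatrix}\hat R^*\quad\text{if }m(v)=r+1.
\end{equation}
In the second case the middle map has rank one, and it is determined by $R$, $R^*$ and the scalar $\gamma\neq0$. It follows from (\ref{red}) that \emph{two paths adapted to $v$ and of the same type form a loop of torsion zero}. Also, since $\eps(\pm v_0)=1$, the determinants of $\hat M$ for $\C(\rho)$ and $\C(\rho')$ have the same sign.

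\begin{lemma}\label{half}
Assume $(\ref{hyp})$, and let $\la$ be a section of $\F$. Call a path \emph{good} for $v$ if it is adapted to $v$ and has type $(\la(v),\la(-v))$. Then a good path for $v_0$ and a good path for $-v_0$ form a loop of torsion zero.
\end{lemma}

\begin{proof}
Since $E$ is compact and connected, it suffices to find, for each $w\in E$, one path that is good for all regular $v$ near $w$.

Choose a regular $v_1$ near $w$ with $m(v_1)=m(w)$, and write $M$ in blocks for $v_1$. Interpolate $A$, $B$ and $C$ linearly from $\rho$ to $\rho'$, and choose paths $R_t$ and $R_t^*$ in the classes $\la(v_1)$ and $\la(-v_1)$. If $m(v_1)=r+1$, then $\gamma$ has the same sign at both ends, because $\det\hat M$ does, and we interpolate it linearly too. This specifies a path of reduced sequences. It in turn determines $H$ and the remaining entries of $\iota$ and $\pi$, and the resulting path is good for $v_1$.

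If $w$ is regular, we are done. Otherwise one edge $e$ is level for $h_w$, and we must consider $v$ on the other side of $w$ from $v_1$. In each of the three cases below, either all critical 0-cells or all critical 1-cells for $v_1$ remain critical for $v$. Hence the block $A$ for $v$ contains no entry of $H$. It is thus a linear interpolation of triangular matrices with equal diagonals, and the path is adapted to $v$. It remains to check its type.

If $e$ is neither a minimum nor a maximum of $h_w$, then $v$ has one new critical cell of each dimension. Each of $R_t$ and $R^*_t$ gains a column, as in the proof of Lemma \ref{section}.

If $e$ is a minimum, a critical 0-cell moves from one end $x$ of $e$ to the other end $x'$. Apply $\pi M=0$ to the matched 1-cells, first along $e$ and then downward from the points passing over $e$. We find that $\pi(x')$ is $(-1)^q\pi(x)$ plus a combination of the columns at strictly lower minima, with coefficients continuous in $t$, where $q$ is the number of undercrossings on $e$. This is the identification in $\F(w)$ between the tails at $x$ and at $x'$.

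If $e$ is a maximum, a critical 1-cell moves from one end of $e$ to the other. Apply $M\iota=0$ at the matched 0-cells, first along $e$ and then upward from the 1-cells passing under $e$. The corresponding column of $R_t^*$ is multiplied by $(-1)^q$ and changed by columns at strictly higher maxima, where $q$ is now the number of overcrossings on $e$. This is the identification in $\F(-w)$ between the two tails. In every case the path is good for $v$.
\end{proof}

We now compute the same torsion in a second way. Raise each maximum of $h_{v_0}$ above the rest of $D$ along a thin monotone finger that passes over every strand it meets, with the fingers disjoint. The result is a bridge diagram $D'$ with $n=r$, whose upper half consists of $r$ unnested arcs without crossings. In the next lemma, $\nu$ is computed in $D'$. We take the cells fine enough to serve for both $D$ and $D'$, with the $2r$ points on the line among the 0-cells and away from the undercrossing cells.

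\begin{lemma}\label{key}
\mbox{}
\be
\item[(a)] The index $\nu(\rho,\rho')$ is even if and only if $\eps(v_0)=\eps(-v_0)$.
\item[(b)] Assume $(\ref{hyp})$, and let $\la_-\in\F(v_0)$ and $\la_+\in\F(-v_0)$. Then there are a path adapted to $v_0$ of type $(\la_-,\la_+)$ and a path adapted to $-v_0$ of type $(\la_+,\la_-)$ that form a loop with $2\tau=\nu(\rho,\rho')$.
\ee
\end{lemma}

\begin{proof}
(a) At $\rho$ and $\rho'$ the map $Q:\R^{2r}\to\R^r$ is onto, so $\La_-=\ker Q=\La_+$ and the short paths are constant. Along the lower path, $\R^{2r}/\La_-$ is dual to the space of solutions of $D'_-$, so it has a basis indexed by the minima. At the two ends, $Q$ takes this basis to the front colors of the minima. The same holds for the upper path and the maxima. Thus the loop of Lagrangians is orientable exactly when $\eps(v_0)=\eps(-v_0)$.

(b) We first reduce to the diagram $D'$. The new crossings come in pairs, each pair bounding a short arc under a finger. Negate the cells of each short arc, together with the undercrossing 1-cell that begins it. Then the sequences of $\rho$ for $D$ and for $D'$ differ only in three places: in $\pi$ on the short arcs, in $\iota$ on the fingers, and in the entries of $M$ joining a new undercrossing 1-cell to a 0-cell on a finger. The products of the differences of consecutive maps vanish, so the line segment between the two sequences consists of complexes.

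Along this segment the blocks $A$ for $v_0$ and $-v_0$ stay triangular. The frames are constant, except for the back colors of the maxima. These change by unipotent matrices that are height-triangular for $-v_0$ in $D$, since a finger passes only over strands above its original maximum. So the segment consists of exact sequences. Attaching such segments for $\rho$ and $\rho'$ turns a pair of adapted paths for $D'$ into a pair for $D$, with the same torsion and the same types. We may therefore work with $D'$, where the front and back colors of each maximum agree.

Represent $\la_-$ by a path of front colors for the minima, and interpolate their Gram matrix linearly. This determines a path of forms on $\R^r$ and a path of colorings of $D'_-$ in $\R^r$. In the same way, $\la_+$ gives a path of colorings of $D'_+$. Around the resulting loop we have maps $Q$ and $I$, with $\La=\ker Q=\operatorname{im}I$. By Lemma \ref{symp}, the columns of $I$, together with those of a right inverse of $Q$ with Lagrangian image, form a symplectic basis in which $\La$ is constant. Right inverses form a convex set, so
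\[ \nu(\rho,\rho')=2\,[F],\qquad\text{where } F=\begin{pmatrix}I&Q^T\end{pmatrix}.\]

Next we build a loop of exact sequences over this loop. Call the outgoing 1-cells at the $2r$ extrema \emph{special}. Along the lower path, let the coloring of $D'_-$ define $\iota$, $M$ and $\pi$ on the cells of the lower half, with back colors given by (\ref{back}). Along the upper path, do the same on the upper half. The special rows of $\iota$ in each half are now defined along one of the two paths, and we define them along the other by retracing.

On the uncolored half, interpolate linearly the other rows of $\iota$ and the nonspecial columns of $M$. The special columns are then determined by $M\iota=0$, and $\pi$ is determined by requiring that it vanish on the nonspecial columns. Identify the span of the 0-cells on the line with $\R^{2r}$. By the definition of $\sigma$, the map $M$ takes the lower part of $\iota$ to $I$ and the upper part to $-I$. As $QI=0$, the map $\pi$ vanishes on the special columns as well.

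The lower path is adapted to $v_0$ with type $(\la_-,\la_+)$. The upper path is adapted to $-v_0$ with type $(\la_+,\la_-)$, because by (\ref{back}) the front and back colors of the minima differ by a path of height-triangular matrices.

To find the torsion, use the matching for $-v_0$ on the lower half and the matching for $v_0$ on the upper half. The unmatched cells are the special 1-cells and the 0-cells on the line, and the block $A$ is triangular around the whole loop. The special rows of $\iota$ in each half form a null-homotopic loop in $GL_r(\R)$. After changing basis by these two loops, the reduced sequence is
\[ 0\longrightarrow\R^r\xrightarrow{\ \xi\mapsto(\xi,\xi)\ }\R^r\oplus\R^r\xrightarrow{\ (I,\,-I)\ }\R^{2r}\xrightarrow{\ Q\ }\R^r\longrightarrow0.\]
Its matrix $\hat M$ is $F$ times a constant matrix, so $\tau=[F]$.
\end{proof}

We can now prove the general bound.

\begin{proof}[Proof of Theorem \ref{main}]
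In both parts $K$ is nontrivial, since $b(K)\geq r\geq2$ by Lemma \ref{tails}.

(a) Suppose that $psb(K)\leq r$. By Lemma \ref{generic}, there is a generic polygon for which $\Omega$ contains a great circle. Choose $w$ on this circle and perpendicular to at most one edge. Tilting $w$ to a suitable side gives nearby interior points of $\Omega$, and we take $v_0$ among them. By Lemma \ref{invt}, the diagram $D'$ has two rank $r$ colorings of odd index. But $\eps$ is locally constant on $\Omega$, so
\[ \eps(v_0)=\eps(w)=\eps(-w)=\eps(-v_0),\]
contradicting Lemma \ref{key}(a). Thus $psb(K)\geq r+1$. As observed in \cite{spiral}, a polygon with $s$ edges has at most $s-1$ extrema in each direction perpendicular to a given edge, so $s(K)\geq2\,psb(K)+1\geq 2r+3$.

(b) Suppose that $sb(K)\leq r+1$, and take a generic polygon with $m\leq r+1$. By Lemma \ref{conn} we can choose $E$ and $v_0$, and by Lemma \ref{invt} the diagram $D'$ has rank $r$ colorings with $\nu(\rho,\rho')=2$. Lemma \ref{key}(a) gives $\eps(v_0)=\eps(-v_0)$. By Lemma \ref{conn}, $\Omega$ is connected or has two antipodal components, so $\eps$ is constant. After changing the basis for $\rho'$ if necessary, (\ref{hyp}) holds.

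Let $\la$ be a section given by Lemma \ref{section}, and apply Lemma \ref{key}(b) to $\la(v_0)$ and $\la(-v_0)$. We obtain good paths for $v_0$ and $-v_0$ that form a loop of torsion $1$, contradicting Lemma \ref{half}. Hence $sb(K)\geq r+2$, and $s(K)\geq2r+4$ by (\ref{basic}).
\end{proof}

\section{Rational tangles and Montesinos knots}

Let $T$ be a rational tangle with fraction $\beta/\alpha$, drawn as the lower half of a bridge diagram with two minima. Color the minima by unit vectors in the Euclidean plane $\mathbb C$ that make an angle $\phi$. The coloring rule acts on angles as the rule for Fox colorings does, so by the coloring description of the fraction \cite{kl}, after an isometry the ends NW, NE, SE, SW have colors
\begin{equation}\label{ends}
1,\quad e^{ix},\quad e^{i(x+y)},\quad e^{iy},\qquad\text{where }(x,y)=(\beta\phi,\alpha\phi).
\end{equation}
The sign convention for $\beta$ will not matter. If $\phi=k\pi/\alpha$ with $0<k<\alpha$, then the two northern colors are linearly independent, and each southern color is $(-1)^k$ times the color above it.

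Now let $K$ be a Montesinos knot with $n\geq3$ tangles, and choose an odd $k_i$ with $0<k_i<\alpha_i$ for each. Color the $n$ northern arcs joining consecutive tangles by a basis $a_1,\dots,a_n$ of $\R^n$, and color the southern arcs by $-a_1,\dots,-a_n$. Define the form by $\ip{a_i}{a_i}=1$ and
\[ \ip{a_i}{a_{i+1}}=\cos(\beta_ik_i\pi/\alpha_i),\]
with indices modulo $n$ and all other products zero. By (\ref{ends}), this extends to a coloring of rank $n$. For a 2-bridge knot we take $k$ even and color the two closing arcs by $a_1$ and $a_2$, which gives a coloring of rank $2$.

For a connected sum, we join the summands along arcs colored $a_1$ and identify these basis vectors. A Montesinos knot with $n$ tangles has bridge number $n$ \cite{bz}, and $b-1$ is additive under connected sum \cite{schub}. So in all cases the coloring has rank $b(K)$.

Fix one of the tangles, $T$, and let $\rho_k$ be the coloring that uses $k$ for $T$, the other choices being fixed. Set $f(j)=\lfloor\beta j/\alpha\rfloor$ and
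\[ \Delta(j)=f(j-1)-2f(j)+f(j+1).\]

\begin{lemma}\label{tangle}
There is a universal sign $\kappa$ such that, whenever both colorings are defined,
\[ \nu(\rho_{j-1},\rho_{j+1})=2+\kappa\,\Delta(j).\]
\end{lemma}

\begin{proof}
Choose a bridge diagram whose lower half consists of $T$, with ends in positions $1$ to $4$, followed by unnested arcs without crossings. Let $\La_0$ be the span of the vectors $e_{2i-1}-e_{2i}$ for $i\geq3$. Let $\eta=(-1)^{j+1}$, and let $\La_\infty\subset\R^4$ be spanned by $e_1-\eta e_4$ and $e_2-\eta e_3$.

For the lower path, let $\phi$ run from $(j-1)\pi/\alpha$ to $(j+1)\pi/\alpha$ and interpolate the other Gram entries linearly. Then $\La_-=\La_T\oplus\La_0$, where $\La_T$ is the Lagrangian of $T$ and equals $\La_\infty$ at both ends.

Outside $T$, in the original diagram, the two colorings use the same vectors and the same weights; only the product of the two northern colors of $T$ differs. For the upper path, interpolate this product linearly. The dimension of $\La_+\cap(\La_\infty\oplus\La_0)$ equals the codimension of the sum of these two Lagrangians. This is the dimension of the space of solutions outside $T$ that vanish on $\La_\infty$, and it is constant because the weights are. Using short paths, we may thus replace $\La_+$ by $\La_\infty\oplus\La_0$.

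Around the resulting loop, $\omega$ is nondegenerate on $\R^4$, and the $\omega$-complement of $\R^4$ contains $\La_0$. Projecting the $e_i$ with $i\geq5$ to this complement is a unipotent change of basis. In the new basis $\La_0$ is constant, and so is its pairing with each basis vector. The forms with this property make up a convex set, so the complement contributes nothing to $\mu$.

It remains to compute in $\R^4$. A point $(x,y)$ of the torus $(\R/2\pi\Z)^2$ determines four colors as in (\ref{ends}), and hence a form $\omega$, whose Pfaffian is $1$. Away from the four points with $x,y\in\pi\Z$, which we call \emph{nodes}, let $\La$ be the plane of linear relations among the four colors. It is Lagrangian on lines of rational slope through the origin by Lemma \ref{symp}, and so everywhere by continuity. Our loop follows the segment $(\beta\phi,\alpha\phi)$ from $y=(j-1)\pi$ to $y=(j+1)\pi$. Up to homotopy it returns horizontally, passing straight through any nodes, with $\La=\La_\infty$ constant.

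As $(x,y)$ approaches the origin along a line, $\La$ tends to the common kernel of $(1,1,1,1)$ and $(0,x,x+y,y)$. These limits run once through the Lagrangians containing $(1,-1,1,-1)$ as $[x:y]$ runs through $\R P^1$. Hence a small counterclockwise semicircle about the origin, closed up by its diameter, has $\mu=\kappa$ for some sign $\kappa$. Translation by $\pi$ in $x$ or $y$ only negates two of the colors, so the same holds at every node.

The circle $x=0$ has $\mu=0$, since there $\La$ is constant and $\omega$ depends only on $\cos y$. Pushing it off its two nodes gives $\mu=2$, and pushing it across two more nodes changes $\mu$ by $4$. So every vertical circle that misses the nodes has $\mu=2$.

Finally, deform our segment so that it runs horizontally just above $y=(j-1)\pi$, then vertically along $x=\beta j\pi/\alpha$, and then horizontally just below $y=(j+1)\pi$. The loop becomes the sum of one vertical circle, $f(j)-f(j-1)$ clockwise semicircles, and $f(j+1)-f(j)$ counterclockwise semicircles, which gives the formula.
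\end{proof}

\begin{proof}[Proof of Theorem \ref{mont}]
Consider a tangle with $\alpha\geq4$. Lemma \ref{tangle} applies for $2\leq j\leq\alpha-2$, with $j$ even in a Montesinos summand and $j$ odd in a 2-bridge summand. In the latter case $\alpha$ is odd and $\Delta(\alpha-j)=-\Delta(j)$, so it suffices to treat even $j$. Adding an integer to $\beta/\alpha$ preserves $\Delta$, and negating $\beta$ negates $\Delta$. We may therefore assume that $0<\beta/\alpha<1/2$, so that $f(1)=f(2)=0$.

If $\beta/\alpha<1/3$, then $\Delta(2)=0$ and $\nu(\rho_1,\rho_3)=2$. Otherwise $f(3)=f(4)=1$, so $\Delta(2)=1$ and $\nu(\rho_1,\rho_3)$ is odd. If in addition $\beta/\alpha\neq2/5$, then $\alpha\geq7$ and $\Delta(4)=f(5)-1$ is $0$ or $1$. Accordingly, either $\nu(\rho_3,\rho_5)=2$, or $\nu(\rho_1,\rho_5)=2$ by (\ref{cocycle}).

Last, suppose that two tangles have fraction $\pm2/5$. They give odd indices $\nu_1$ and $\nu_2$, each independent of the choice made for the other tangle. By (\ref{cocycle}), both $\nu_1+\nu_2$ and $\nu_1-\nu_2$ are indices, and one of them is $2$. Both parts now follow from Theorem \ref{main} with $r=b(K)$.
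\end{proof}

\begin{cor}\label{ten}
The knots $10_i$ with $46\leq i\leq66$ or $124\leq i\leq144$ have superbridge index $5$ and stick number at least $10$. The stick number is exactly $10$ for
\[ i=56,\ 126,\ 127,\ 128,\ 129,\ 130,\ 131,\ 133,\ 137,\ 138,\ 142,\ 143.\]
\end{cor}

\begin{proof}
The Conway symbols in \cite{rolfsen} show that these are Montesinos knots with three tangles, including the following.
\[
\begin{array}{l|l|l}
i&\text{tangles}&\text{fractions}\\ \hline
46\text{--}49,\ 124\text{--}127&5\text{ or }41&\pm1/5\\
50\text{--}57,\ 128\text{--}135&32,\ 311,\ 23\text{ or }221&\text{denominator }7\\
58\text{--}60,\ 136\text{--}138&\text{two from }22,\ 211&\pm2/5\text{ twice}\\
61\text{--}66,\ 139\text{--}144&4\text{ or }31&\pm1/4
\end{array}
\]
Theorem \ref{mont}(b) gives the lower bounds. Every prime knot with at most ten crossings has superbridge index at most $5$ \cite{shon1}, and the twelve listed knots have realizations with ten sticks \cite[Theorem 2 and Appendix A]{es}.
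\end{proof}

By (\ref{basic}), a knot with superbridge index $3$ is 2-bridge. The case of a single tangle in Theorem \ref{mont}(b) thus shows that it is $3_1$ or $4_1$, as Jeon and Jin conjecture \cite{jj}.

\section{Stick numbers of composite knots}

Upper bounds for the stick numbers of composite knots are given in \cite{abgw,jin,spiral}. We include a direct construction of the ones we need. The \emph{sign} of an edge $f_i$ of a generic polygon is the sign of $\det(f_{i-1},f_i,f_{i+1})$.

\begin{lemma}\label{upper}
Along any edge of a generic polygon, we can tie a figure eight summand by adding three edges, or a trefoil summand by adding two. The two signs of the edge give the two trefoils, and after a trefoil is tied the polygon has edges of both signs.
\end{lemma}

\begin{proof}
Choose affine coordinates in which four consecutive vertices are $(1,0,0)$, $(0,0,0)$, $(0,0,1)$, $(0,1,1)$, with the given edge in the middle. The orientation of these coordinates is determined by the sign of the edge. Let $\delta>0$ be small, and consider the two lists
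\begin{align*}
&(-1,-\delta^2,0),\quad(0,0,1+\delta),\quad(0,0,-\delta),\quad(-\delta^2,-1,1);\\
&(-1,\delta^2,0),\quad(0,0,1+\delta),\quad(0,0,-\delta),\quad(\tfrac1{10},\tfrac14,\tfrac12),\quad(-\delta^2,-1,1).
\end{align*}
Replace the two ends of the edge by one of these lists, with the first two coordinates multiplied by a much smaller positive number. Up to isotopy, this changes the polygon only in a thin cylinder about the edge. It ties in the long knot that arrives at the first listed point from the direction $(1,0,0)$ and leaves the last one in the direction $(0,1,0)$.

Viewed from the direction $(1,1,0)$, these two long knots have Gauss codes
\[ O_1U_2U_3O_4O_2U_1U_4O_3\qquad\text{and}\qquad O_1U_2U_3O_4U_5U_1O_2O_5U_4O_3.\]
The first has four crossings and determinant $3$, so it is a trefoil. The second is a nonalternating diagram with five crossings and determinant $5$, so it is the figure eight knot. In the first list, the edge joining the first two points and the edge after it have opposite signs.
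\end{proof}

\begin{proof}[Proof of Theorem \ref{sticks}]
A skew quadrilateral has edges of both signs. Starting from it, we tie the $n$ trefoils and then one or two figure eight knots by Lemma \ref{upper}, perturbing the polygon to be generic after each step. This uses $2n+7$ or $2n+10$ edges. The bridge numbers of the two knots are $n+2$ and $n+3$, and the figure eight knot has fraction $2/5$. Parts (a) and (b) of Theorem \ref{mont} show that no fewer edges suffice.
\end{proof}

The knots $5_1,5_2,6_1,6_2,6_3$ can be built from eight sticks \cite{calvo}, and they are 2-bridge knots to which Theorem \ref{mont}(b) applies. The same argument therefore gives

\begin{cor}
If $K$ is one of $5_1,5_2,6_1,6_2,6_3$ and $T_n$ is a sum of $n$ trefoils, not all of the same handedness, then $s(K\#T_n)=2n+8$ and $sb(K\#T_n)=n+4$.
\end{cor}

\end{document}
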